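\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theo}{Theorem}
\newtheorem{defini}{Definition}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\CM}{{\mathbb C}}
\newcommand{\EM}{{\mathbb E}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\zU}{{\underline{z}}}
\newcommand{\AU}{{\underline{A}}}
\newcommand{\EU}{{\underline{E}}}
\newcommand{\sigU}{{\underline{\sigma}}}
\newcommand{\dist}{\operatorname{dist}}

\title{Analyticity of correlations in the Anderson model\\
at strong disorder, without random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Bellissard and Hislop on the
strongly disordered Anderson model: when the single-site density is
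holomorphic in a strip, the boundary values of the averaged $N$-point Green
functions are real analytic at well separated energies. One explicit change
of the single-site probability measure turns the analytic continuation into
the expectation of a bounded holomorphic function. There is no random walk
expansion, and all $N$ are treated at once. The observables may be arbitrary
bounded nonrandom covariant operators, and may also depend analytically on
the potential. An example shows that the original statement, which allows
any measurable dependence, needs such a correction.
\end{abstract}

\tableofcontents

\vspace{.5cm}

\noindent KEY WORDS: {\em random operators, correlations, positive
representations}

\section{Correlation Functions}
\label{sec-intro}

\noindent Transport coefficients of a disordered solid are computed from
averaged products of resolvents, so one wants to know how these averages
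behave at real energies. We consider this question for the Anderson
Hamiltonian on $\ell^2(\ZM^d)$,
\begin{equation}
\label{eq-model}
H \;=\; \lambda H_0+V, \hspace{1.5cm}
H_0\psi(x)\;=\;\sum_{|y-x|=1}\psi(y).
\end{equation}
The values $V(x)$ of the potential are independent random variables with a
common density $g$. The disorder is strong, which means that the real number
$\lambda$ is small. The $N$-point Green function of a family
$\AU=(A_1,\dots,A_N)$ of bounded covariant observables is
\begin{equation}
\label{eq-green}
G_{\AU}(\zU)\;=\;\EM\,\langle 0|(H-z_1)^{-1}A_1\cdots(H-z_N)^{-1}A_N|0\rangle .
\end{equation}
It is holomorphic on $(\CM\setminus\RM)^N$, and its jumps across the real
axes are the correlation functions. The density of states (DOS) arises for
$N=1$, and the current-current correlation function for $N=2$.

Analyticity of the DOS at strong disorder goes back to Constantinescu,
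Fr\"ohlich and Spencer \cite{CFS}, who expanded the resolvent in random
walks, and to Bovier, Campanino, Klein and Perez \cite{BCKP}, who used
supersymmetry. Bellissard and Hislop \cite{BH} reached all $N$. They combined
an expansion in $N$-tuples of walks with estimates on all derivatives of
multiple Cauchy integrals. The simplest earlier proof that we know is due to
Kaminaga, Krishna and Nakamura \cite{KKN}, who replaced those estimates by a
deformation of the contour of integration and needed only local analyticity
of $g$. They treat $N\le2$ and nonrandom observables of finite range, and
remark that their idea extends to larger $N$. Their proof, like its recent
version for regular graphs \cite{Ka}, keeps the expansion: it factorizes each
term by occupation numbers, bounds the single-site integrals of every order,
counts the walks and sums the series.

The expansion is there for one reason. After deformation, $g(v)\,dv$ is a
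complex measure, in general of total variation $M>1$, so deforming $n$ sites
costs a factor $M^n$. The expansion confines this cost to the sites that a
walk visits. We remove the cost instead. With one extra variable per site,
the deformed measure can be replaced by a {\em probability} measure, and then
the whole lattice can be deformed. The result is an exact formula for the
continuation of $G_{\AU}$, in the spirit of Lloyd's formula for the Cauchy
distribution \cite{Ll}, from which analyticity can be read off.

The contour that we use is the one of \cite{KKN}. Representing a complex
weight by a probability measure on a complexified space is an idea from work
on the sign problem; see Salcedo \cite{Sa}, Weingarten \cite{We}, and Seiler
and Wosiek \cite{SW}. As in \cite{SW}, and in Bohr's theorem on power series
\cite{Bo}, one changes the radius of a circle until the constant Fourier mode
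dominates the others. Exchanging independent variables one at a time is
Lindeberg's device \cite{Li}. What appears to be new is the measure
(\ref{eq-nu}) and the representation (\ref{eq-rep}) that it yields. No result
of these papers is used in the proof.

\subsection{Contents of the Paper}

Section~\ref{sec-main} states the theorem and compares it with \cite{BH}.
The single-site measure is constructed in Section~\ref{sec-site} and applied
to the lattice in Section~\ref{sec-rep}. Section~\ref{sec-dos} illustrates
the method on the DOS and gives the counterexample for nonanalytic
observables. The main theorem is proved in Section~\ref{sec-proof}, from
Sections~\ref{sec-site} and~\ref{sec-rep} alone.

\section{Hypotheses and the Main Result}
\label{sec-main}

\noindent We assume throughout that the probability density $g$ lies in the
class $\Hh_r$ of \cite{BH} for some $r>0$. That is,
\begin{enumerate}
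\item $g$ extends holomorphically to the strip
$\Bb_r=\{v\in\CM\,;\,|\Im v|<r\}$;
\item $\|g\|_r=\sup_{|w|<r}\int_{\RM}|g(t+iw)|\,dt$ is finite.
\end{enumerate}
Note that $\|g\|_r\ge1$. No moment condition is needed.

\begin{defini}
\label{def-obs}
An {\em analytic observable} is a finite sum of finite products of operators
of the following two kinds:
\begin{itemize}
\item[(a)] bounded, nonrandom, translation invariant operators;
\item[(b)] multiplication by $x\mapsto b(V(x+u_1),\dots,V(x+u_L))$, where
$u_1,\dots,u_L\in\ZM^d$ and $b$ is bounded and holomorphic on $\Bb_r^L$.
\end{itemize}
\end{defini}

\noindent The velocities $J_k=i[H,x_k]$ are of kind (a). An $r$-monomial in
the sense of \cite{BH} is an operator of kind (b) times a translation. Hence
the $r$-polynomials, which are finite sums of $r$-monomials, are analytic
observables.

For $\sigU\in\{+,-\}^N$, let $\CM^{\sigU}$ be the set of $\zU\in\CM^N$ with
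$\sigma_j\Im z_j>0$ for all $j$. The boundary values from this set are
$$
G^{\sigU}_{\AU}(\EU)\;=\;\lim_{\epsilon_1,\dots,\epsilon_N\downarrow0}
G_{\AU}(E_1+i\sigma_1\epsilon_1,\dots,E_N+i\sigma_N\epsilon_N).
$$

\begin{theo}
\label{th-main}
Let $g\in\Hh_r$, $N\ge1$ and $|\lambda|<\lambda_0=r/(40dN\|g\|_r)$. For every
family $\AU$ of $N$ analytic observables and every $\sigU$, the function
$G_{\AU}$ continues holomorphically from $\CM^{\sigU}$ to a complex
neighborhood of each point of
$$
\Dd\;=\;\{\EU\in\RM^N\,;\,|E_i-E_j|>a_0|\lambda|\ \mbox{ for } i\ne j\},
\hspace{1cm} a_0=20d .
$$
In particular, the boundary values $G^{\sigU}_{\AU}$ exist, locally
uniformly, and are real analytic on $\Dd$.
\end{theo}

\noindent The current-current correlation measure $m_{kl}$ is the finite
measure on $\RM^2$ for which the integral of $f_1(E_1)f_2(E_2)$ is
$\EM\langle0|f_1(H)J_kf_2(H)J_l|0\rangle$.

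\begin{coro}
\label{cor-current}
If $|\lambda|<r/(80d\|g\|_r)$, then $m_{kl}$ has a real analytic density on
the set $|E_1-E_2|>20d|\lambda|$.
\end{coro}

\noindent Our statement differs from \cite[Theorem 1]{BH} in two respects.
First, we have made explicit the smallness of $\lambda$, which is a standing
assumption there. The proof in \cite[Sections 7 and 8]{BH} gives a constant
$a_0>200dN\|g\|_r$ and requires $|\lambda|<r/a_0$. Theorem~\ref{th-main} thus
covers larger ranges of both couplings and energies.

Second, the theorem in \cite{BH} is stated for all bounded covariant
operators, with merely measurable dependence on $V$. In that generality it is
false, whatever the value of $a_0$.

\begin{proposi}
\label{prop-counter}
Let $N\ge1$, $|\lambda|<\lambda_0$ and $\Delta>0$. There are bounded
covariant operators $A_1,\dots,A_N$ and a point $\EU$, with
$|E_i-E_j|>\Delta$ for $i\neq j$, at which $G_{\AU}$ has no finite boundary
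value.
\end{proposi}

\noindent The argument of \cite{BH} is carried out for $r$-polynomials, and
its last paragraph passes to general observables by approximation. That step
fails because a bound on the approximants for real potentials gives no bound
in the strip. Theorem~\ref{th-main} includes all $r$-polynomials, and adds,
among others, all bounded nonrandom covariant operators of infinite range.

\section{A Single-Site Probability Measure}
\label{sec-site}

\noindent A {\em contour} is a curve $\Gamma\subset\Bb_r$, oriented from left
to right, that is either a horizontal line or the real axis with finitely
many nonoverlapping intervals replaced by semicircles. By Cauchy's theorem,
\begin{equation}
\label{eq-cauchy}
\int_\Gamma \phi(v)g(v)\,dv\;=\;\int_{\RM}\phi(v)g(v)\,dv
\end{equation}
for every bounded holomorphic $\phi$ on $\Bb_r$. (For a horizontal line, use
rectangles. Since $|g|$ is integrable over the strip, their vertical sides
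can be sent to infinity so that their contributions tend to zero.)

Fix a contour. Along it, write $g(v)\,dv=h(v)\,|g(v)|\,|dv|$ with $|h|=1$,
and put
$$
M=\int_\Gamma|g(v)|\,|dv|,\hspace{1cm}\kappa=2M+1,\hspace{1cm}
S=\Bb_r\times\{\zeta\in\CM\,;\,|\zeta|\le\kappa\}.
$$
On the pairs $(v,\zeta)$ with $v\in\Gamma$ and $\zeta=\kappa e^{i\theta}$,
define
\begin{equation}
\label{eq-nu}
d\nu\;=\;\left(\frac1M+2\,\Re\,\frac{h(v)}{\zeta-1}\right)
|g(v)|\,|dv|\;\frac{d\theta}{2\pi}.
\end{equation}

\begin{lemma}
\label{lem-site}
The measure $\nu$ is a probability measure. If $f$ is bounded and continuous
on $S$, holomorphic in its interior, and $f(v,0)$ does not depend on $v$,
then
$$
\int f\,d\nu\;=\;\int_{\RM}f(v,1)\,g(v)\,dv .
$$
\end{lemma}

\noindent {\bf Proof: } We have $\nu\ge0$ because $|\zeta-1|\ge2M$. Let
$c=f(v,0)$. On the circle, $1/(\bar\zeta-1)=\zeta/(\kappa^2-\zeta)$, so
Cauchy's formula gives
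$$
\int_0^{2\pi} f\,\frac{d\theta}{2\pi}=c,\qquad
\int_0^{2\pi}\frac{f}{\zeta-1}\,\frac{d\theta}{2\pi}=f(v,1)-c,\qquad
\int_0^{2\pi}\frac{f}{\bar\zeta-1}\,\frac{d\theta}{2\pi}=0 .
$$
Therefore $\int f\,d\nu=c+\int_\Gamma(f(v,1)-c)\,g(v)\,dv$, and the identity
follows from (\ref{eq-cauchy}). The case $f=1$ shows that $\nu$ has mass one.
\hfill $\Box$

\section{Representation of the $N$-point Green Function}
\label{sec-rep}

\noindent We extend the matrix element in (\ref{eq-green}) to configurations
$s=(v_x,\zeta_x)_{x\in\ZM^d}$ in $S^{\ZM^d}$. The rule is to replace $V(x)$
by $v_x$, and to multiply each function of $v_x$ by $\zeta_x$.

For the resolvent, let $D_z(s)$ be multiplication by $\zeta_x/(v_x-z)$, and
set
$$
R_z(s)\;=\;\bigl(1+\lambda D_z(s)H_0\bigr)^{-1}D_z(s),
\hspace{1.5cm}\beta\;=\;2d\kappa|\lambda| .
$$
This is defined whenever $\eta=\inf_x|v_x-z|>\beta$. Indeed, $\|H_0\|\le2d$
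then gives $\|\lambda D_z(s)H_0\|\le\beta/\eta<1$, and so
\begin{equation}
\label{eq-bound}
\|R_z(s)\|\;\le\;\frac{\kappa}{\eta-\beta}.
\end{equation}
For the observables, fix an expression of each $A_j$ as in
Definition~\ref{def-obs}. To form $A_j(s)$, keep the factors of kind (a) and
replace each factor of kind (b) by multiplication by
$$
\zeta_{x+u_1}\cdots\zeta_{x+u_L}\;b(v_{x+u_1},\dots,v_{x+u_L}).
$$
The norm of $A_j(s)$ is bounded uniformly in $s$. Finally, put
$$
F(\zU,s)\;=\;\langle0|R_{z_1}(s)A_1(s)\cdots R_{z_N}(s)A_N(s)|0\rangle .
$$
On any set of configurations where all $|v_x-z_j|$ are at least a fixed
$\eta>\beta$, the function $F(\zU,\cdot)$ is bounded, by (\ref{eq-bound}). It
is also continuous there for the product topology. This is because uniformly
bounded diagonal operators that converge entrywise converge strongly, and
strong convergence passes to products and to uniformly bounded inverses.

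\begin{proposi}
\label{prop-rep}
Let the pairs $s_x=(v_x,\zeta_x)$ be independent with law $\nu$. Then
\begin{equation}
\label{eq-rep}
\widetilde G(\zU)\;=\;\EM\,F(\zU,s)
\end{equation}
is holomorphic on the set where $\dist(z_j,\Gamma)>\beta$ for all $j$. It
equals $G_{\AU}(\zU)$ when $|\Im z_j|>r+\beta$ for all $j$.
\end{proposi}

\noindent {\bf Proof: } Every $v_x$ lies on $\Gamma$. On the first set,
$F(\zU,s)$ is therefore holomorphic in $\zU$ and locally bounded, uniformly
in $s$. Hence its expectation is holomorphic.

Now let $|\Im z_j|>r+\beta$ for all $j$, so that $F(\zU,\cdot)$ is bounded
and continuous on all of $S^{\ZM^d}$. A single pair $(v_x,\zeta_x)$ enters
only finitely many entries of our diagonal operators. These entries are
holomorphic in the pair and vanish when $\zeta_x=0$. Thus $F$, as a function
of this pair with the others fixed, satisfies the hypotheses of
Lemma~\ref{lem-site}.

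Take $s$ independent of $V$ and enumerate the sites. Let $s^{(n)}$ be equal
to $s_x$ at the first $n$ sites and to $(V(x),1)$ at all others. By
Lemma~\ref{lem-site} at the $n$-th site and Fubini's theorem,
$$
\EM\,F(\zU,s^{(n)})\;=\;\EM\,F(\zU,s^{(n-1)}),\qquad n\ge1 .
$$
The resolvent identity gives $R_{z_j}(s^{(0)})=(H-z_j)^{-1}$, and
$A_j(s^{(0)})=A_j$. So the common value is $G_{\AU}(\zU)$. Since
$s^{(n)}\to s$, dominated convergence shows that it is also
$\widetilde G(\zU)$.
\hfill $\Box$

\section{Analyticity of the Density of States}
\label{sec-dos}

\noindent The simplest choice of contour is a horizontal line. It recovers
the result of \cite{BCKP} and \cite[Theorem 2]{BH} on the DOS $\rho$, the
density of the measure $B\mapsto\EM\langle0|\chi_B(H)|0\rangle$.

\begin{theo}
\label{th-dos}
If $0<\epsilon<r$ and $|\lambda|\le\epsilon/(12d\|g\|_r)$, then $\rho$ exists
and extends holomorphically to the strip $|\Im E|<r-\epsilon$.
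\end{theo}

\noindent {\bf Proof: } Take $N=1$, $A_1=1$ and
$\Gamma=\RM-i(r-\epsilon/2)$. Then $\kappa\le3\|g\|_r$ and
$\beta\le\epsilon/2$. By Proposition~\ref{prop-rep} and the identity theorem,
$\widetilde G$ continues $G_{\AU}$ from the upper half-plane to
$\Im z>-(r-\epsilon)$. Stieltjes inversion gives
$\rho(E)=\bigl(\widetilde G(E)-\overline{\widetilde G(\bar E)}\,\bigr)/2\pi i$,
and the right side is holomorphic in the strip.
\hfill $\Box$

\vspace{.3cm}

\noindent {\bf Proof of Proposition~\ref{prop-counter}: } By
Theorem~\ref{th-dos} with $\epsilon=r/2$, the DOS is continuous. Choose $E_1$
with $\rho(E_1)>0$, and then $E_2,\dots,E_N$ with $E_{j+1}>E_j+\Delta$. Let
$A_1=\chi_{(-\infty,E_1]}(H)$, which is bounded and covariant, and let
$A_2=\dots=A_N=1$. Then
$$
G_{\AU}(\zU)\;=\;\int_{-\infty}^{E_1}\frac{\rho(t)\,dt}{(t-z_1)\cdots(t-z_N)} .
$$
For $j\ge2$ we may let $z_j\to E_j$ under the integral. At
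$z_1=E_1\pm i\epsilon$, the real part of the result has absolute value
$$
\int_{-\infty}^{E_1}\frac{E_1-t}{(E_1-t)^2+\epsilon^2}\;
\frac{\rho(t)\,dt}{\prod_{j\ge2}(E_j-t)} .
$$
By monotone convergence, this tends to infinity as $\epsilon\downarrow0$.
\hfill $\Box$

\section{Proof of Theorem~\ref{th-main}}
\label{sec-proof}

\noindent Fix $\EU\in\Dd$ and $\sigU$. The hypotheses allow us to choose
$\delta$ with
$$
10d|\lambda|\;<\;\delta\;\le\;\frac{r}{4N\|g\|_r},
\hspace{1.5cm} 2\delta\le|E_i-E_j|\quad(i\ne j).
$$
Let $\Gamma$ be the real axis with each interval $[E_j-\delta,E_j+\delta]$
replaced by the semicircle with the same endpoints in the half-plane
$\sigma_j\Im v\le0$. For $v\in\Gamma$ we have $|\Im v|\le r/4$, and the mean
value property on the disc of radius $r/2$ about $v$ gives
$|g(v)|\le4\|g\|_r/(\pi r)$. Hence
$$
M\;\le\;1+N\pi\delta\,\frac{4\|g\|_r}{\pi r}\;\le\;2,
\hspace{1cm}\kappa\le5,\hspace{1cm}\beta\le10d|\lambda|<\delta .
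$$

The half-line $\{E_j+i\sigma_jt\,;\,t\ge0\}$ is at distance at least $\delta$
from $\Gamma$, since the $j$-th semicircle lies on the opposite side of the
real axis and the rest of $\Gamma$ satisfies $|\Re v-E_j|\ge\delta$. Let
$U_j$ be the open $(\delta-\beta)$-neighborhood of this half-line. By
Proposition~\ref{prop-rep}, $\widetilde G$ is holomorphic on
$U=U_1\times\dots\times U_N$, which is a complex neighborhood of $\EU$. The
set $U\cap\CM^{\sigU}$ is convex, and $\widetilde G=G_{\AU}$ on its nonempty
open subset where all $|\Im z_j|>r+\beta$. By the identity theorem,
$\widetilde G=G_{\AU}$ on all of $U\cap\CM^{\sigU}$. So $\widetilde G$ is the
required continuation.
\hfill $\Box$

\vspace{.3cm}

\noindent {\bf Proof of Corollary~\ref{cor-current}: } For $\AU=(J_k,J_l)$,
the function
$$
\frac{1}{(2\pi i)^2}\sum_{\sigU}\sigma_1\sigma_2\,
G_{\AU}(E_1+i\sigma_1\epsilon,E_2+i\sigma_2\epsilon)
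$$
is the convolution of $m_{kl}$ with the Poisson kernel in each variable, so
it converges weakly to $m_{kl}$ as $\epsilon\downarrow0$. By
Theorem~\ref{th-main}, it converges locally uniformly on $\Dd$ to a real
analytic function.
\hfill $\Box$

\begin{thebibliography}{99}

\bibitem{BH} J.~V. Bellissard, P.~D. Hislop, {\em Smoothness of correlations
in the Anderson model at strong disorder}, Ann. Henri Poincar\'e {\bf 8}
(2007), 1--26. Our references and comments are to the preprint
arXiv:math-ph/0605042.

\bibitem{Bo} H. Bohr, {\em A theorem concerning power series}, Proc. London
Math. Soc. (2) {\bf 13} (1914), 1--5.

\bibitem{BCKP} A. Bovier, M. Campanino, A. Klein, J.~F. Perez, {\em
Smoothness of the density of states in the Anderson model at high disorder},
Commun. Math. Phys. {\bf 114} (1988), 439--461.

\bibitem{CFS} F. Constantinescu, J. Fr\"ohlich, T. Spencer, {\em Analyticity
of the density of states and replica method for random Schr\"odinger
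operators on a lattice}, J. Stat. Phys. {\bf 34} (1984), 571--596.

\bibitem{Ka} M. Kaminaga, {\em Strong-disorder density-of-states expansions
for the Anderson model on regular trees and high-girth graphs},
arXiv:2605.00478 (2026).

\bibitem{KKN} M. Kaminaga, M. Krishna, S. Nakamura, {\em A note on the
analyticity of density of states}, J. Stat. Phys. {\bf 149} (2012), 496--504;
arXiv:1205.0077.

\bibitem{Li} J.~W. Lindeberg, {\em Eine neue Herleitung des
Exponentialgesetzes in der Wahrscheinlichkeitsrechnung}, Math. Z. {\bf 15}
(1922), 211--225.

\bibitem{Ll} P. Lloyd, {\em Exactly solvable model of electronic states in a
three-dimensional disordered Hamiltonian: non-existence of localized states},
J. Phys. C {\bf 2} (1969), 1717--1725.

\bibitem{Sa} L.~L. Salcedo, {\em Representation of complex probabilities},
J. Math. Phys. {\bf 38} (1997), 1710--1722; arXiv:hep-lat/9607044.

\bibitem{SW} E. Seiler, J. Wosiek, {\em Positive representations of a class
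of complex measures}, J. Phys. A {\bf 50} (2017), 495403; arXiv:1702.06012.

\bibitem{We} D. Weingarten, {\em Complex probabilities on $R^N$ as real
probabilities on $C^N$ and an application to path integrals}, Phys. Rev.
Lett. {\bf 89} (2002), 240201.

\end{thebibliography}

\end{document}
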